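# Envy-free matchings with lower quotas: a complete complexity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yokoi proved that the existence of an envy-free matching can be decided in polynomial time when every hospital has paramodular quotas, and that the problem is NP-hard in general. We determine its complexity for every class of hospital constraints. There are exactly two tractable cases, and every other class is NP-hard. The first case is defined by a new exchange axiom, strictly weaker than paramodularity. We extend Yokoi's characterization to it and reduce the number of oracle calls from $O(|E|^2)$ to $O(|E|\log|E|)$. Unless P = NP, it is the unique maximal tractable class containing ordinary lower quotas. The second case reduces to 2-SAT.

## 1. Introduction

### The model

Each hospital $h$ has a finite set $A_h$ of applicant doctors, a strict order $\succ_h$ on $A_h$, and a nonempty family $\mathcal F_h\subseteq 2^{A_h}$ of *feasible* sets. Each doctor strictly ranks the hospitals she applies to and prefers all of them to being unassigned. Put $E=\{(d,h):d\in A_h\}$ and $\Delta=\max_h|A_h|$.

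A *matching* $M$ gives the hospitals pairwise disjoint sets $M(h)\in\mathcal F_h$. A doctor $d\in A_h$ has *justified envy* toward $x\in M(h)$ if she prefers $h$ to her assignment $M(d)$, $d\succ_h x$, and $M(h)+d-x\in\mathcal F_h$. A matching is *envy-free* if no doctor has justified envy.

This is the definition of Yokoi [15]. There the families have the form
$$\mathcal F_h=\{X: p_h(B)\le |X\cap B|\le q_h(B)\text{ for all }B\subseteq A_h\}.$$

For a class $\Gamma$ of set families, let $\mathrm{EF}(\Gamma)$ be the problem of deciding whether an envy-free matching exists when every $(A_h,\mathcal F_h)$ is isomorphic to a member of $\Gamma$. Preferences are unrestricted. Families are given by listing their members, except in Theorem 2, which uses oracles.

### Previous results

To my knowledge, the most general previous algorithm for this problem with lower quotas is Yokoi's [15, Theorems 4.3 and 4.4]. It applies when each $(p_h,q_h)$ is paramodular, so that $\mathcal F_h$ is a generalized matroid. An envy-free matching then exists if and only if the stable matchings of an auxiliary matroid instance fill every hospital. This can be tested in $O(|E|^2)$ time with oracles for the $p_h$. Yokoi also proves NP-hardness with four quota classes per hospital [15, Theorem 3.4].

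Later work treats maximum-size envy-free matchings under ordinary quotas [11, 12], the hardness of feasibility and stability under overlapping quotas [1, 2], and the optimization of institutional objectives over classical stable matchings [3]. For *stable* matchings, Huang [9] proved a dichotomy according to the inclusion pattern of the quota classes. I know of no previous classification of $\mathrm{EF}(\Gamma)$.

### New results

Fix a nonempty family $\mathcal F\subseteq 2^A$. A *cut* is an inclusion-minimal set that meets every feasible set. Thus it is a minimal group of doctors from which the hospital must hire someone.

**Definition.** $\mathcal F$ is a **cut-exchange family** if for every $X\in\mathcal F$, every cut $T$ and every $d\in T\setminus X$, there is $x\in X\cap T$ with $X+d-x\in\mathcal F$.

Given an order $\succ$ on $A$ and a set $Y\subseteq A$, define the *locally optimal* sets
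$$L(Y)=\{X\in\mathcal F: X\subseteq Y,\text{ and }X+d-x\notin\mathcal F\text{ whenever }d\in Y\setminus X,\ x\in X,\ d\succ x\}.$$
A pair $(P,Q)$ of disjoint subsets of $A$ is *solvable* if some $X\in L(A\setminus P)$ is disjoint from $Q$. Such an $X$ is a *solution*. One should think of $P$ as the doctors placed at hospitals they like more, and of $Q$ as those placed at hospitals they like less. The *size* of the pair is $|P|+|Q|$. Its *subpairs* are the pairs $(P',Q')$ with $P'\subseteq P$ and $Q'\subseteq Q$.

**Definition.** $\mathcal F$ is **pairwise** if, for every order on $A$, a pair is solvable exactly when all its subpairs of size at most two are solvable.

Both definitions are finite conditions on a single family. The main result is a dichotomy in the style of Schaefer [13].

**Theorem 1.** Let $\Gamma$ be any class of nonempty set families. If all members of $\Gamma$ are cut-exchange families, or all are pairwise, then $\mathrm{EF}(\Gamma)$ is solvable in polynomial time. Otherwise it is NP-hard, and it is NP-complete when $\Gamma$ is finite.

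Call $Y\subseteq A$ *sufficient* if it contains a feasible set. The next theorem strengthens the main theorem of [15].

**Theorem 2.** Suppose every $\mathcal F_h$ in an instance $I$ is a cut-exchange family. Then the minimal members of $\mathcal F_h$ are the bases of a matroid $N_h$. Let $r_h$ be its rank, and let $I'$ be obtained from $I$ by replacing each $\mathcal F_h$ with the independent sets of $N_h$.

1. $I$ has an envy-free matching if and only if some (equivalently, every) stable matching of $I'$ gives each hospital $h$ exactly $r_h$ doctors.
2. In that case $I$ has an envy-free matching $M^*$ with $|M^*(h)|=r_h$ for all $h$, such that every doctor weakly prefers every envy-free matching to $M^*$.
3. One can find $M^*$, or conclude that no envy-free matching exists, in polynomial time with $O(|E|\log(\Delta+1))$ queries of the form "is $Y$ sufficient for $h$?".

Here a matching of $I'$ is *stable* if it is envy-free and no doctor $d$ prefers a hospital $h$ for which $M(h)+d$ is independent. For paramodular quotas, $Y$ is sufficient exactly when $p_h(A_h\setminus Y)=0$ [15, Proposition A.1]. So part 3 improves the bound on oracle calls even in Yokoi's setting.

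**Corollary 3.** Suppose $\Gamma$ contains a family with a cut of size at least three, for example an ordinary hospital with three applicants and lower quota one. Then $\mathrm{EF}(\Gamma)$ is polynomial if all members of $\Gamma$ are cut-exchange families, and is NP-hard otherwise.

Thus, unless P = NP, not even one further family can be added to the tractable class of Theorem 2. Section 6 gives concrete new tractable and hard cases.

## 2. Preliminaries

We use two standard facts about cuts (blocker duality [4]).

* A set $Y$ is sufficient if and only if it meets every cut. Indeed, $Y$ is insufficient exactly when $A\setminus Y$ meets every feasible set.
* If $T$ is a cut and $d\in T$, some $B\in\mathcal F$ has $B\cap T=\{d\}$. This follows from the minimality of $T$.

Two sets *differ by a swap* if they have the form $X$ and $X+d-x$, with $d\notin X$ and $x\in X$. The swap is *improving* if $d\succ x$.

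* **(L1)** If $X\in L(Y)$ and $X\subseteq Y'\subseteq Y$, then $X\in L(Y')$.
* **(L2)** If $B\in\mathcal F$ and $B\subseteq Y$, then $L(Y)$ has a member of size $|B|$. If $B$ avoids the worst element of $Y$, this member can be chosen to avoid it too.
* **(L3)** No two members of $L(Y)$ differ by a swap.

(L1) and (L3) are immediate. For (L2), start from $B$ and make feasible improving swaps inside $Y$ until none remains.

For a matching $M$, let $W_h(M)$ be the set of doctors in $A_h$ who are not assigned to a hospital they strictly prefer to $h$. By definition,
$$M\text{ is envy-free}\iff M(h)\in L_h(W_h(M))\text{ for every }h. \tag{1}$$

## 3. Cut-exchange families

For a sufficient set $Y$, put
$$G(Y)=\{\text{the best element of }T\cap Y: T\text{ a cut}\}.$$
A *least* member of a family is one contained in all its members.

**Lemma 4.** The following are equivalent.

(a) $\mathcal F$ is a cut-exchange family.

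(b) For every order and every sufficient $Y$, the family $L(Y)$ has a least member.

If they hold, the minimal members of $\mathcal F$ are the bases of a matroid, and the least member of $L(Y)$ is $G(Y)$, which is a base.

*Proof.* Assume (a). Let $X\in L(Y)$, and let $d$ be the best element of $T\cap Y$ for a cut $T$. If $d\notin X$, then (a) gives a feasible improving swap, which is impossible. So $G(Y)$ is contained in every member of $L(Y)$.

The set $G(Y)$ meets every cut, so it contains some $B\in\mathcal F$. By (L2), some $X\in L(Y)$ has $|X|=|B|$. Since $B\subseteq G(Y)\subseteq X$, these three sets are equal. So $G(Y)$ is the least member of $L(Y)$, and (b) holds.

Now assume (b), and let $r$ be the minimum size of a feasible set.

*All minimal feasible sets have size $r$.* Let $B$ be one, and choose an order ranking $B$ first. Then $B\in L(A)$, and by minimality $B$ is its least member. By (L2), $L(A)$ has a member of size $r$. Hence $|B|=r$.

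It follows, again by (L2), that for every order and every sufficient $Y$ the least member of $L(Y)$ has size $r$. It is therefore the only member of that size.

*The minimal feasible sets are the bases of a matroid.* Let $B_1,B_2$ be two of them, and let $x\in B_1\setminus B_2$. Suppose $B_1-x+y\notin\mathcal F$ for all $y\in B_2\setminus B_1$. Order $Y=B_1\cup B_2$ with $B_1-x$ first, then $B_2\setminus B_1$, then $x$. Then $B_1\in L(Y)$. Applying (L2) to $B_2$ gives a member of $L(Y)$ of size $r$ that avoids $x$. This contradicts uniqueness, so the base exchange axiom holds. The cuts of $\mathcal F$ are the cocircuits of this matroid.

*Proof of (a).* Suppose $X,T,d$ violate (a). Order $Y=X+d$ with $X\setminus T$ first, then $d$, then $X\cap T$. Then $X\in L(Y)$. The least member $B$ of $L(Y)$ is therefore a base contained in $X$, and $d\notin B$. A circuit and a cocircuit never meet in exactly one element. So the fundamental circuit in $B+d$ contains some $x\in B\cap T$. Then $B+d-x$ is feasible and $d\succ x$, contradicting $B\in L(Y)$. ∎

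### Proof of Theorem 2

Lemma 4 gives the matroids $N_h$. We use hospital-proposing deferred acceptance [8], in the matroid form of Fleiner [6].

> Start with $Y_h=A_h$ for all $h$. Hospital $h$ makes offers to the doctors in $G_h(Y_h)$. While some doctor $d$ has offers from two hospitals $h\succ_d g$, delete $d$ from $Y_g$. If $Y_g$ becomes insufficient, report that no envy-free matching exists; otherwise update the offers of $g$. When no doctor has two offers, output $M^*(h)=G_h(Y_h)$.

There are at most $|E|$ deletions. The definition of $G$ gives
$$G(Y)-d\subseteq G(Y-d)\quad\text{whenever }Y-d\text{ is sufficient}. \tag{2}$$
So the best offer held by a doctor never gets worse. If the algorithm outputs $M^*$, every doctor deleted from $Y_h$ is therefore assigned to a hospital she prefers to $h$. Hence $M^*(h)\subseteq W_h(M^*)\subseteq Y_h$. By Lemma 4, (L1) and (1), $M^*$ is envy-free, and each $M^*(h)$ is a base.

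Now let $M$ be any envy-free matching. We claim that throughout the algorithm
$$W_h(M)\subseteq Y_h\quad\text{for all }h. \tag{3}$$
This holds initially. Suppose it holds, and $h$ makes an offer to $d$. We show that $M(d)\succeq_d h$. This is clear if $d\notin W_h(M)$. If $d\in W_h(M)$, choose a cut $T$ such that $d$ is best in $T\cap Y_h$. Then $d$ is also best in $T\cap W_h(M)$. By (1) and Lemma 4, $d\in G_h(W_h(M))\subseteq M(h)$, as required.

Consequently $d\notin W_g(M)$ whenever $h\succ_d g$, so the next deletion preserves (3). By (3), every $Y_h$ contains $M(h)$, so the algorithm does not fail. At termination, the preceding paragraph gives $M(d)\succeq_d M^*(d)$ for every $d$. This proves correctness and part 2.

For part 1, note that a set of size $r_h$ is in $\mathcal F_h$ exactly when it is independent in $N_h$, and that no larger set is independent. So an assignment giving every $h$ exactly $r_h$ doctors is an envy-free matching of $I$ exactly when it is a stable matching of $I'$. Together with part 2, this proves the statement with "some". Fleiner [6] proved that under matroid constraints stable matchings exist, and that each hospital receives the same number of doctors in all of them (see also [15, Propositions A.9 and A.10]). This gives "every".

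For part 3, first compute $G(A)$ for each hospital. Scan $A$ from worst to best, discarding each element whose removal leaves the current set sufficient. If $d$ is kept, some cut meets the current set only in $d$. All previously discarded elements are worse than $d$, so $d$ is the best element of this cut. The final set is thus a sufficient subset of the base $G(A)$, and hence equals it. This takes $|E|$ queries in total.

After an offer to $d$ is deleted, one query tests whether $Y-d$ is sufficient. Suppose it is, and put $S=G(Y)-d$. By (2), $G(Y-d)=S+e$ for a single element $e$. By local optimality, $e$ is the best element of $(Y-d)\setminus S$ that completes $S$ to a base.

By matroid augmentation, $S\cup Z$ is sufficient exactly when some element of $Z$ completes $S$ to a base. So $e$ is the last element of the shortest initial segment $Z$ of $(Y-d)\setminus S$ for which $S\cup Z$ is sufficient. Binary search finds it with $O(\log(\Delta+1))$ queries. ∎

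## 4. Pairwise families

**Proposition 5.** If all $\mathcal F_h$ are pairwise, one can find an envy-free matching, or conclude that none exists, in polynomial time.

*Proof.* Discard doctors who apply nowhere. A *placement* $\pi$ maps every doctor to a hospital she applies to, without regard to feasibility. Put
$$P_h=\{d\in A_h:\pi(d)\succ_d h\},\qquad Q_h=\{d\in A_h:h\succ_d\pi(d)\}.$$
Call $\pi$ *admissible* if $(P_h,Q_h)$ is solvable for every $h$.

*An envy-free matching $M$ gives an admissible placement.* Place each assigned doctor at her hospital and each unassigned doctor at her last choice. Then $A_h\setminus P_h=W_h(M)$, and $M(h)$ is a solution of $(P_h,Q_h)$.

*An admissible placement gives an envy-free matching.* Choose a solution $X_h$ for every $h$. Since $X_h\subseteq\pi^{-1}(h)$, these sets form a matching. Suppose a doctor $d$ has $\pi(d)=h$ and $d\notin X_h$, and $h$ is not her last choice. Move $\pi(d)$ to the next hospital $g$ on her list. Only two pairs change:

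* The doctor $d$ enters $Q_h$, and $X_h$ remains a solution.
* The doctor $d$ leaves $P_g$. In a pairwise family, subpairs of solvable pairs are solvable, so we can choose a new solution $X_g$.

Placements only move down, so this stops after at most $|E|$ moves. Then every doctor left unassigned by $M=(X_h)_h$ is placed at her last choice. Hence $W_h(M)=A_h\setminus P_h$, and $M$ is envy-free by (1).

*Admissibility is a 2-SAT problem.* For a doctor $d$ with list $h_1\succ_d\dots\succ_d h_k$, let the Boolean variable $z_{d,i}$ mean $\pi(d)\in\{h_1,\dots,h_i\}$. Impose $\neg z_{d,0}$, $z_{d,k}$ and $z_{d,i}\Rightarrow z_{d,i+1}$. The conditions $d\in P_{h_i}$ and $d\in Q_{h_i}$ are then the literals $z_{d,i-1}$ and $\neg z_{d,i}$.

For each $h$ and each unsolvable pair $(P',Q')$ of size at most two, forbid "$P'\subseteq P_h$ and $Q'\subseteq Q_h$". This is a clause with at most two literals. Since the families are pairwise, the satisfying assignments are exactly the admissible placements. Solvability is tested, and solutions are found, by scanning the list of feasible sets. ∎

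## 5. All remaining cases are hard

Suppose $\Gamma$ contains a family $(A_0,\mathcal F_0)$ that is not a cut-exchange family and a family $(A_1,\mathcal F_1)$ that is not pairwise. They may be the same family. We reduce 3-SAT to $\mathrm{EF}(\Gamma)$ using only copies of these two.

In a copy of a family, each ground element is a *role* filled by a doctor. Unless stated otherwise, the role is filled by a new *private* doctor who applies nowhere else.

### 5.1 Fixing a doctor's assignment

We first build a forcing gadget from an instance that only just fails to have a solution. This is a familiar device in satisfiability; see for example [10].

**Lemma 6.** There is an instance $J$ made of copies of $\mathcal F_0$, with a doctor $z$ who applies to exactly one hospital, such that:

(i) $J$ has an envy-free matching;

(ii) $z$ is assigned in every matching of $J$ in which no doctor other than $z$ has justified envy.

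*Proof.* A family containing $\emptyset$ has no cuts, so $\emptyset\notin\mathcal F_0$. Fix an order on $A_0$. Let $I_k$ consist of $k$ copies $h_1,\dots,h_k$ of $\mathcal F_0$ on the same doctors $A_0$, all of whom rank $h_1\succ\dots\succ h_k$. By (L2), $I_1$ has an envy-free matching, whereas $I_{|A_0|+1}$ has no matching at all. Let $k$ be least such that $I_k$ has no envy-free matching.

For $S\subseteq A_0$, obtain $J_S$ from $I_k$ by replacing each $a\in S$, at $h_k$ only, with a private doctor $a'$. The instance $J_\emptyset=I_k$ has no envy-free matching. The instance $J_{A_0}$ has one, since it is the disjoint union of $I_{k-1}$ and $I_1$. So there are $S$ and $a\notin S$ such that $J_{S+a}$ has one and $J_S$ has none. Take $J=J_{S+a}$ and $z=a'$. Then (i) holds.

Suppose $M$ violates (ii). Since $z$ is unassigned, $M$ is also a matching of $J_S$, with no justified envy at $h_1,\dots,h_{k-1}$. In $J_S$, replace $M(h_k)$ by a member of $L(W_{h_k}(M))$, which exists by (L2). Every applicant of $h_k$ ranks it last, so this takes no doctor from another hospital and changes no set $W_{h_i}$. The result is an envy-free matching of $J_S$, a contradiction. ∎

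To *pin* a hospital $h$ at $(P,Q)$, fill each role in $P\cup Q$ with the doctor $z$ of a new copy of $J$. Doctors in roles of $P$ prefer their hospital in $J$ to $h$. Doctors in roles of $Q$ prefer $h$.

Restrict any envy-free matching $M$ of the whole instance to one of these copies of $J$. No doctor other than $z$ has justified envy in the restriction, so $z$ is assigned inside the copy. Therefore
$$P\cap W_h(M)=\emptyset,\qquad Q\subseteq W_h(M)\setminus M(h). \tag{4}$$
Conversely, whenever we construct a matching below, each copy of $J$ receives a fixed envy-free matching of $J$. Then (4) holds, and there is no justified envy at the hospitals of these copies.

### 5.2 Switches and links

By Lemma 4, there are an order on $A_0$ and a sufficient set $Y$ such that $\mathcal L=L(Y)$ has no least member. Fix them. The next lemma lets one choice control two doctors. It plays the role that fan-out plays in Feder's work on constraint satisfaction [5].

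**Lemma 7.** There are $C,X\in\mathcal L$, an element $a\in C\setminus X$, and distinct elements $b,c$ of $R:=X\setminus C$, such that:

* **(S1)** every member of $\mathcal L$ contained in $C\cup R$ contains $C$ or contains $R$;
* **(S2)** no $Z\in\mathcal L$ satisfies $b\in Z\subseteq C+b$.

*Proof.* Let $C\in\mathcal L$ have minimum size. Among the members of $\mathcal L$ not containing $C$, choose $X$ with $R=X\setminus C$ smallest. Pick $a\in C\setminus X$. We have $|R|\ge|C\setminus X|\ge1$. If $|R|=1$, then $C$ and $X$ differ by a swap, contrary to (L3). So $|R|\ge2$. The choice of $X$ gives (S1).

By (L3), at most one $e\in R$ has $C+e\in\mathcal L$. Choose $b\in R$ with $C+b\notin\mathcal L$, and choose $c\in R-b$. A set $Z$ as in (S2) would not contain $R$. By (S1) it would contain $C$, and so it would equal $C+b$, a contradiction. ∎

A **switch** is a copy of $\mathcal F_0$ with this order, pinned at $(A_0\setminus Y,\ Y\setminus(C\cup R))$. Suppose the doctors in all roles of $C\cup R$ rank a switch $s$ first. Then every envy-free $M$ has $W_s(M)=Y$ and $M(s)\subseteq C\cup R$. By (1) and (S1),
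$$s\text{ receives }a,\text{ or }s\text{ receives both }b\text{ and }c. \tag{5}$$

Next take a cut $T$ of $\mathcal F_0$ at which the cut-exchange axiom fails. It contains one element outside and one element inside the violating feasible set, so $|T|\ge2$. Choose distinct $p,q\in T$. A **link** is a copy of $\mathcal F_0$ that ranks $q$ last and is pinned at $(T\setminus\{p,q\},\emptyset)$. Since every feasible set meets $T$, in every envy-free matching
$$\text{a link receives }p\text{ or }q. \tag{6}$$

There are feasible sets meeting $T$ exactly in $\{p\}$ and exactly in $\{q\}$. So (L2), applied with the link's order, gives sets
$$X_p\in L\big((A_0\setminus T)+p+q\big)\text{ with }q\notin X_p,\qquad X_q\in L\big((A_0\setminus T)+q\big).$$
Necessarily $q\in X_q$. A link *from $u$ to $v$* has doctor $u$ in role $p$ and doctor $v$ in role $q$.

### 5.3 Variables

Let $\varphi$ have $m$ clauses, each with three literal occurrences, and put $n=3m|A_0|$. For each variable $x$, create a root switch $s_x$. For each literal $\ell\in\{x,\neg x\}$, create switches $s^\ell_1,\dots,s^\ell_n$ and doctors $t^\ell_1,\dots,t^\ell_n$, called the *terminals* of $\ell$.

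Write $a(s),b(s),c(s)$ for the doctors in roles $a,b,c$ of a switch $s$. Add links

* from $a(s_x)$ to $a(s_1^{x})$, and from $b(s_x)$ to $a(s_1^{\neg x})$;
* from $b(s_i^\ell)$ to $a(s_{i+1}^\ell)$, for $i<n$;
* from $c(s_i^\ell)$ to $t_i^\ell$, for $i\le n$. This link is the *home* of $t_i^\ell$.

Each doctor applies to at most one link. A doctor who applies to a link and to one of these switches prefers the switch. Call this the *variable part*. Among its doctors, only terminals will apply to further hospitals.

**Lemma 8.**

(i) For every envy-free matching of the whole instance, there is a truth assignment under which all terminals of false literals are assigned to their homes. This holds regardless of the terminals' preferences.

(ii) For every truth assignment, the variable part has an envy-free matching in which the terminals of false literals are at home and the terminals of true literals are unassigned.

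*Proof.* (i) Suppose $s_x$ receives $a(s_x)$. By (6), $a(s_1^x)$ goes to a link. By (5), $s_1^x$ receives $b(s_1^x)$ and $c(s_1^x)$. By (6) again, $t_1^x$ is at home and $a(s_2^x)$ goes to a link. By induction, all terminals of $x$ are at home. Set $x$ to false.

Otherwise $s_x$ receives $b(s_x)$, by (5). The same argument shows that all terminals of $\neg x$ are at home. Set $x$ to true.

(ii) Give $s_x$ the set $C$ if $x$ is false, and $X$ if $x$ is true. Give $s_i^\ell$ the set $X$ if $\ell$ is false, and $C$ if $\ell$ is true. Recall that $C\cap\{a,b,c\}=\{a\}$ and $X\cap\{a,b,c\}=\{b,c\}$. So for no link are the doctors in roles $p$ and $q$ both assigned to switches.

Give a link $X_q$ if its doctor in role $p$ is assigned to her switch, and $X_p$ otherwise. This is a matching, and it treats the terminals as required. At each switch and link $h$, the assigned set is locally optimal in a superset of $W_h$. So the matching is envy-free by (L1) and (1). ∎

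We will extend the matching in (ii) by assigning some unassigned terminals to new hospitals. This can only shrink the sets $W_h$ in the variable part, so it creates no justified envy there.

### 5.4 Clauses

Fix an order on $A_1$ that witnesses that $\mathcal F_1$ is not pairwise. Solvability below refers to $\mathcal F_1$ with this order. We build one gadget per clause and use each terminal at most once; the choice of $n$ provides enough terminals. There are two cases.

**Case 1: there are a pair $(P,Q)$ and an element $e\notin P\cup Q$ such that $(P+e,Q)$ is solvable but $(P,Q)$ is not.**

For each clause, create a doctor $d$ and a copy $g$ of $\mathcal F_1$, pinned at $(P,Q)$, with $d$ in role $e$. For each of the three literal occurrences, create a new switch, called a *helper*. In the helper:

* doctor $d$ fills role $b$;
* terminals of that literal fill the roles in $R-b$, and they prefer the helper to their homes;
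* private doctors fill the roles in $C$.

Doctor $d$ ranks the three helpers, in any order, above $g$.

Let $M$ be envy-free, and take the truth assignment from Lemma 8(i). If $d$ were not assigned to a helper, then (4) would give $W_g(M)=A_1\setminus P$ and $M(g)\cap Q=\emptyset$. So $M(g)$ would be a solution of $(P,Q)$, which is impossible.

Hence $d$ is assigned to a helper $s$. Then $W_s(M)=Y$, so $M(s)\in\mathcal L$. If the literal of $s$ were false, its terminals would be at home. This would give $b\in M(s)\subseteq C+b$, contrary to (S2). So every clause has a true literal.

Conversely, take a satisfying assignment and the matching from Lemma 8(ii). In each clause, give $X$ to the helper of one true literal, and give $C$ to the other two helpers. This is possible because terminals of true literals are unassigned. Doctor $d$ is now at a helper, so $W_g=A_1\setminus(P+e)$. Give $g$ a solution of $(P+e,Q)$, which consists of private doctors. Every helper has $W_s\subseteq Y$. By (L1) and (1), the matching is envy-free.

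**Case 2: Case 1 does not apply.**

Removing an element of $P$ now preserves solvability. Removing an element of $Q$ always does. So subpairs of solvable pairs are solvable. Since the pairwise condition fails, there is an unsolvable pair whose subpairs of size at most two are all solvable. Let $(P,Q)$ be a minimal unsolvable subpair of it. Its size is at least three, so we can choose distinct $e_1,e_2,e_3\in P\cup Q$.

For each clause, create a copy $g$ of $\mathcal F_1$, pinned at
$$\big(P\setminus\{e_1,e_2,e_3\},\ Q\setminus\{e_1,e_2,e_3\}\big).$$
Fill role $e_i$ with a terminal of the $i$-th literal. She prefers her home if $e_i\in P$, and she prefers $g$ if $e_i\in Q$.

Let $M$ be envy-free, and take the truth assignment from Lemma 8(i). If all three literals were false, all three terminals would be at home. Then $W_g(M)=A_1\setminus P$ and $M(g)\cap Q=\emptyset$, so $(P,Q)$ would be solvable. Hence every clause has a true literal.

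Conversely, take a satisfying assignment and the matching from Lemma 8(ii). For each clause, obtain $(P',Q')$ from $(P,Q)$ by deleting the roles $e_i$ of the true literals. This is a proper subpair, so it has a solution $Z$. The doctors in $Z$ are private doctors or unassigned terminals, so we can give $Z$ to $g$. Every doctor in $P'$ is at a hospital she prefers to $g$, so $W_g\subseteq A_1\setminus P'$. By (L1) and (1), the matching is envy-free.

### Proof of Theorem 1

The tractable cases are Theorem 2 and Proposition 5. In every other case, $\Gamma$ contains families $\mathcal F_0$ and $\mathcal F_1$ as above. The instance just constructed has an envy-free matching exactly when $\varphi$ is satisfiable. The gadgets depend only on these two fixed families, so the reduction takes polynomial time. Feasibility and envy-freeness can be checked in polynomial time, which gives membership in NP for finite $\Gamma$. ∎

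### Proof of Corollary 3

Let $T$ be a cut with $|T|\ge3$. The pair $(T,\emptyset)$ is unsolvable. Each of its proper subpairs is solvable, by the minimality of $T$ and (L2). So the family is not pairwise, and Theorem 1 applies. ∎

## 6. Concrete consequences

A *delta-matroid* is a nonempty family such that for all members $X,B$ and all $d\in X\triangle B$, there is $x\in X\triangle B$ (possibly $x=d$) with $X\triangle\{d,x\}$ a member. It is *even* if the sizes of all its members have the same parity.

**Proposition 9.** The following are cut-exchange families. Theorem 2 therefore applies to any mixture of them.

1. Generalized matroids and even delta-matroids.
2. Every nonempty family $\{X\in\mathcal F:|X|\in K\}$, where $\mathcal F$ is a generalized matroid and $K$ is an arbitrary set of integers.
3. Every family $\{X:(|X\cap U_1|,\dots,|X\cap U_t|)\in\Lambda\}$, where $U_1,\dots,U_t$ partition the applicants and $\Lambda\subseteq\prod_i\{0,\dots,|U_i|\}$ has a componentwise least vector.

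*Proof.* (1) Both kinds of family have the following simultaneous exchange property. For members $X,B$ and $d\in B\setminus X$, there is $x\in X\triangle B$ (possibly $x=d$) such that $X\triangle\{d,x\}$ and $B\triangle\{d,x\}$ are both members. For generalized matroids this follows from the defining axiom in [15, Appendix A.1]. For even delta-matroids it is a theorem of Wenzel [14].

Given $X$, a cut $T$ and $d\in T\setminus X$, apply this property to a member $B$ with $B\cap T=\{d\}$. The set $B\triangle\{d,x\}$ must meet $T$, so $x\in T\setminus B$. Hence $x\in X\cap T$, and $X+d-x$ is feasible.

(2) Let $k$ be the least size in $K$ attained by a member of $\mathcal F$. The family $\{X\in\mathcal F:|X|\ge k\}$ is a generalized matroid, since cardinality bounds preserve this class [7]. By part 1 and Lemma 4, all its minimal members have size $k$. Restricting it to sizes in $K$ therefore preserves the minimal members, and hence the cuts. Swaps preserve size, so the cut-exchange axiom still holds.

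(3) Let $\lambda$ be the least vector. A set $Y$ is sufficient exactly when $|Y\cap U_i|\ge\lambda_i$ for all $i$. So every cut lies within one $U_i$, and swaps within $U_i$ preserve feasibility. ∎

Part 2 allows, for example, laminar quotas together with the rule that the total number hired is a multiple of three. Part 3 allows lower quotas on disjoint types together with arbitrary overlapping upper quotas and budgets on the type counts. These families are in general not generalized matroids.

**Proposition 10.** Every family with exactly two members is pairwise. So is the family
$$\{X:|X\cap e|=1\text{ for every edge }e\}$$
of a bipartite graph without isolated vertices. The latter is not a cut-exchange family if the graph has a component with at least three vertices.

*Proof.* If the two members do not differ by a swap, then $(P,Q)$ is unsolvable exactly when $P\cup Q$ meets both. If they are $S+u$ and $S+v$ with $u\succ v$, then $(P,Q)$ is unsolvable exactly when $P\cup Q$ meets $S$, or $u\in Q$, or $u,v\in P\cup Q$. In both cases the family is pairwise.

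In the graph family, a feasible set chooses one side of each component, and a swap can affect only one component. So a pair is solvable exactly when its restriction to every component is solvable, and the first statement applies. Finally, every edge is a cut, but no swap is possible in a component with at least three vertices. ∎

Together with the proof of Corollary 3, this shows that neither tractable class contains the other.

**Corollary 11.** $\mathrm{EF}(\{\mathcal F\})$ is NP-complete for each of the following single families. For each of them, the existence of a feasible matching can be decided in polynomial time.

1. $\mathcal F=\{\{a\},\{b\},\{c\},\{a,b\}\}$. That is, the hospital must hire someone, its three applicants cost $1,1,2$, and its budget is $2$.
2. The delta-matroid $\mathcal F=\{\{a\},\{b\},\{c\},\{a,b\},\{a,b,c\}\}$.
3. The family on $\{1,2,3,4\}$ given by lower quota one on each of $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$, with no upper quotas.

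*Proof.* In parts 1 and 2, $\{a,b,c\}$ is a cut, and the cut-exchange axiom fails for $X=\{a,b\}$ and $d=c$. So Corollary 3 applies. A feasible matching exists exactly when each hospital can be given one distinct applicant, which is a bipartite matching problem.

The family in part 2 is a delta-matroid because the axiom is automatic for members at distance at most two, and the only other pair is $\{c\},\{a,b\}$. From $\{a,b\}$, every single-element change is feasible. From $\{c\}$, both swaps are feasible.

In part 3, the cut-exchange axiom fails for $T=\{2,3\}$, $X=\{1,3\}$ and $d=2$. Take an order with $2\succ1$ and $4\succ3$. The pair $(\{2\},\{4\})$ has the solution $\{1,3\}$. The feasible sets avoiding $4$ are $\{1,3\}$, $\{2,3\}$ and $\{1,2,3\}$. They have improving swaps to $\{2,3\}$, $\{2,4\}$ and $\{1,2,4\}$, respectively. So the subpair $(\emptyset,\{4\})$ is unsolvable, the family is not pairwise, and Theorem 1 applies. Feasibility is a 2-SAT problem with one variable for each pair in $E$. ∎

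In these three cases the hardness comes from envy-freeness itself. By contrast, in the reduction of [15] it is already hard to find a feasible matching.
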